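\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dett}{\det\nolimits_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Fisher--Hartwig formula\\ for truncated Wiener--Hopf operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kozlowski's asymptotic formula for the regularized determinant of a truncated Wiener--Hopf operator with finitely many Fisher--Hartwig singularities. It covers the whole range of exponents, including zeros of arbitrary order, and yields the error term. The Borodin--Okounkov identity exhibits the determinant as a perturbation of a product of explicit Toeplitz determinants, and a Schur complement controls the perturbation. Neither a Riemann--Hilbert problem nor a confluent hypergeometric function is needed.
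\end{abstract}

\section{Introduction}

Let $[\phi]_j$ denote the Fourier coefficients of a function $\phi$ on the unit circle, and let $T_N(\phi)=([\phi]_{j-l})_{0\le j,l<N}$. When $\log\phi$ is smooth, the strong limit theorem of Szeg\H{o} \cite{Sz} describes $\det T_N(\phi)$ for large $N$. For symbols with zeros, power singularities or jumps, Fisher and Hartwig \cite{FH} predicted an additional power of $N$. Their prediction was confirmed in stages. Basor \cite{Ba} showed how to separate distinct singularities, B\"ottcher and Silbermann \cite{BS85} evaluated the determinant of one pure singularity exactly, and Ehrhardt and Silbermann \cite{ES,Eh} widened the range of exponents. Deift, Its and Krasovsky \cite{DIK} treated the degenerate cases by Riemann--Hilbert methods.

The continuous problem concerns the operator on $L^2(0,x)$ given by
\[
W_x(\sigma)g(t)=g(t)+\int_0^x\widehat{(\sigma-1)}(t-s)\,g(s)\,ds,
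\qquad
\widehat f(t)=\frac1{2\pi}\int_\R f(\xi)e^{-it\xi}\,d\xi .
\]
If $\sigma-1\in L^2(\R)$, then $W_x(\sigma)-I$ is Hilbert--Schmidt, and one uses the regularized determinant $\dett(I+S)=\det\big((I+S)e^{-S}\big)$. Put
\begin{gather*}
G_2^x[\sigma]=\exp\Big\{\frac x{2\pi}\int_\R(\log\sigma+1-\sigma)\,d\xi\Big\},
\qquad
E[\sigma]=\exp\int_0^\infty t\,\widehat{\log\sigma}(t)\,\widehat{\log\sigma}(-t)\,dt,\\
\log\sigma_\pm(\xi)=\int_{\pm t>0}\widehat{\log\sigma}(t)\,e^{it\xi}\,dt .
\end{gather*}
For regular symbols, the theorem of Kac \cite{Kac} and Akhiezer \cite{Ak} gives $\dett W_x(\sigma)\sim G_2^x[\sigma]E[\sigma]$. The symbols of Fisher--Hartwig type are
\begin{equation}\label{symbol}
\sigma(\xi)=F(\xi)\prod_{k=1}^n
\Big(\frac{\xi-a_k+i}{\xi-a_k+i0}\Big)^{\nu_k}
\Big(\frac{\xi-a_k-i}{\xi-a_k-i0}\Big)^{\bar\nu_k},
\qquad a_1<\dots<a_n .
\end{equation}
Here $\nu_k$ and $\bar\nu_k$ are independent complex numbers, and we set $2\gamma_k=\nu_k+\bar\nu_k$, $2\delta_k=\bar\nu_k-\nu_k$. The powers are principal, and $\log\sigma$ is the corresponding sum of logarithms.

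B\"ottcher \cite{Bo} conjectured a formula for these symbols. It was proved when all $\nu_k$ or all $\bar\nu_k$ vanish \cite{BS83}, for pure jumps \cite{BSW}, and for $n=1$, $F=1$, $|\Re\gamma_1|,|\Re\delta_1|<1/2$ \cite{BW}. The general result, which corrects the conjectured interaction between singularities, is due to Kozlowski \cite{Ko}.

\begin{theorem}\label{main}
Let $\sigma$ be given by \eqref{symbol}, and assume that
\begin{itemize}
\item $F$ is holomorphic and non-vanishing in a strip around $\R$, with winding number zero;
\item $F(\xi)-1=O(|\xi|^{-(1+\kappa)/2})$ at infinity in this strip, for some $\kappa>0$;
\item $|\Re\delta_k|<1/2$ and $\Re\gamma_k<1/4$ for every $k$.
\end{itemize}
Put $\rho=2\max_k|\Re\delta_k|$. Then, as $x\to+\infty$,
\[
\dett W_x(\sigma)=G_2^x[\sigma]\;\mathcal E\,
\prod_{k=1}^n\Big(\frac x2\Big)^{\gamma_k^2-\delta_k^2}
\frac{G(1+\delta_k-\gamma_k)\,G(1-\delta_k-\gamma_k)}{G(1-2\gamma_k)}\;
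\big(1+O(x^{\rho-1})\big),
\]
where $G$ is the Barnes function and
\[
\mathcal E=E[F]\prod_{k=1}^n
\frac{F_+^{\bar\nu_k}(a_k)}{F_+^{\bar\nu_k}(a_k+i)}\,
\frac{F_-^{\nu_k}(a_k)}{F_-^{\nu_k}(a_k-i)}
\prod_{k\ne p}\Big(\frac{(a_k-a_p+i)^2}{(a_k-a_p+2i)(a_k-a_p)}\Big)^{\bar\nu_k\nu_p}.
\]
\end{theorem}

We have spelled out two conventions of \cite{Ko}. The condition on the winding number is implicit there in the use of a logarithm $\log F$ that vanishes at both ends of $\R$. The ``neighbourhood of the real axis'' is used there as a strip, since the contours stay at a positive distance from $\R$ at infinity. A neighbourhood that narrows would admit $\log F=\sin(\xi^6)/(1+\xi^2)$, for which $E[F]$ is infinite.

The only earlier proof of Theorem \ref{main} known to us is that of \cite{Ko}. It solves a Riemann--Hilbert problem asymptotically with confluent hypergeometric parametrices, integrates differential identities in the exponents, and evaluates the resulting integrals by means of Appell functions.

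Our starting point is that of Basor and Widom \cite{BW}. One moves the branch points a distance $\eps$ off the axis, applies the Borodin--Okounkov identity and its continuous analogue, deforms contours, and compares with the pure Toeplitz determinant. Their comparison uses bounds on the norms of inverse operators that are uniform in $\eps$. Such bounds fail for zeros of high order (Remark \ref{example}).

What we add is a comparison that does not need them. The Wiener--Hopf and Toeplitz determinants can be written as Fredholm determinants over the same measure, with kernels whose difference is holomorphic near the singularities. This one difference accounts for the factor $F$, for the interaction between singularities, and for the passage from the circle to the line. Its effect is governed by finitely many matrix entries of the inverse on the Toeplitz side, and these can be computed. Apart from textbook facts, the only result used without proof is the Borodin--Okounkov identity for smooth symbols.

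Section \ref{sec:prelim} recalls this identity and regularizes the symbol. Section \ref{sec:toep} solves the Toeplitz model, and Section \ref{sec:pert} shows that its determinant is stable under holomorphic perturbations. The theorem is deduced in Section \ref{sec:asym}.

\section{Preliminary identities and regularization}\label{sec:prelim}

We first collect the determinant identities that will be used, and then replace $\sigma$ by a symbol to which they apply.

\subsection{Determinant identities}

We use standard properties of operator determinants \cite{Si}. For Hilbert--Schmidt operators $U,V$,
\begin{equation}\label{swap}
\det(I+UV)=\det(I+VU),\qquad
\det(I-UV)=\dett\Big(I+\begin{pmatrix}0&U\\V&0\end{pmatrix}\Big).
\end{equation}
If $\mathcal R$ is Hilbert--Schmidt, $I+\mathcal R$ is invertible, and $\mathcal N$ is trace class with trace zero, then
\begin{equation}\label{split}
\dett(I+\mathcal R+\mathcal N)=\dett(I+\mathcal R)\,\det\big(I+(I+\mathcal R)^{-1}\mathcal N\big).
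\end{equation}

\begin{prop}[Borodin--Okounkov identity]\label{BO}
\textup{(a)} Let $\log\phi$ be holomorphic near the unit circle, with $[\log\phi]_0=0$. Put $\log\phi_\pm=\sum_{\pm j>0}[\log\phi]_jz^j$ and $\omega=\phi_-/\phi_+$. Then
\[
\det T_N(\phi)=\exp\Big\{\sum_{j\ge1}j[\log\phi]_j[\log\phi]_{-j}\Big\}\det(I-U_0V_0),
\]
where $U_0=([\omega]_{N+j+l+1})_{j,l\ge0}$ and $V_0=([\omega^{-1}]_{-N-j-l-1})_{j,l\ge0}$.

\textup{(b)} Let $\log\sigma$ belong to the Sobolev space $H^1(\R)$. Put $b=\sigma_-/\sigma_+$, $u(t)=\widehat{(b-1)}(t)$ and $v(t)=\widehat{(b^{-1}-1)}(-t)$. Then
\[
\dett W_x(\sigma)=G_2^x[\sigma]\,E[\sigma]\det(I-UV),
\]
where $U$ and $V$ act on $L^2(0,\infty)$ with kernels $u(x+s+t)$ and $v(x+s+t)$.
\end{prop}

Part (a) is due to Geronimo and Case \cite{GC} and to Borodin and Okounkov \cite{BOk}. For $\log\sigma$ in the Schwartz class, (b) is the identity of Basor and Chen \cite{BC} multiplied by $e^{-\operatorname{tr}(W_x(\sigma)-I)}$. The general case follows by density, as in \cite{Bu}; see also \cite{BW}. Indeed, $H^1$ is a Banach algebra on which the maps $\log\sigma\mapsto\log\sigma_\pm$ are bounded. The Hilbert--Schmidt norms of $W_x(\sigma)-I$, $U$, $V$ are controlled by the $H^1$ norms of $\sigma-1$, $b-1$, $b^{-1}-1$. Hence every factor in (b) is continuous in $\log\sigma\in H^1$.

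\subsection{The regularized symbol}

Fix $r\in(0,1/4)$ such that $a_{k+1}-a_k\ge4r$ for all $k$ and the assumptions on $F$ hold in $|\Im\xi|\le4r$. By the Paley--Wiener theorem, $e^{4r|t|}\widehat{\log F}(t)\in L^2$. So in $|\Im\xi|\le3r$ the functions $\log F_\pm$ are holomorphic, bounded, square integrable on horizontal lines, and tend to zero at infinity.

For $0<\eps<r/2$, let $\sigma^\eps$ be obtained from \eqref{symbol} on replacing $i0$ by $i\eps$. Then $\log\sigma^\eps\in H^1$, and
\begin{equation}\label{factors}
\sigma^\eps_+=F_+\prod_k\Big(\frac{\xi-a_k+i}{\xi-a_k+i\eps}\Big)^{\nu_k},\qquad
\sigma^\eps_-=F_-\prod_k\Big(\frac{\xi-a_k-i}{\xi-a_k-i\eps}\Big)^{\bar\nu_k}.
\end{equation}

\begin{lemma}\label{limit}
For fixed $x$, as $\eps\to0$,
\[
\dett W_x(\sigma^\eps)\to\dett W_x(\sigma),\qquad
G_2^x[\sigma^\eps]\to G_2^x[\sigma],\qquad
(4\eps)^{\sum_k\nu_k\bar\nu_k}E[\sigma^\eps]\to\mathcal E .
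\]
\end{lemma}

\begin{proof}
Uniformly in $\eps$, we have $\sigma^\eps=O(1+|\xi-a_k|^{-2\Re\gamma_k})$ and $\log\sigma^\eps=O(|\log|\xi-a_k||)$ near $a_k$, and $\log\sigma^\eps=O(|\xi|^{-1}+|F-1|)$ at infinity. Since $\Re\gamma_k<1/4$, dominated convergence gives the second limit and $\|\sigma^\eps-\sigma\|_{L^2}\to0$. The Hilbert--Schmidt norm of $W_x(\sigma^\eps)-W_x(\sigma)$ is at most $\sqrt x\,\|\sigma^\eps-\sigma\|_{L^2}$, and the first limit follows.

By Frullani's integral, for $t>0$,
\begin{align*}
\widehat{\log\sigma^\eps}(t)&=\widehat{\log F}(t)+\frac{e^{-\eps t}-e^{-t}}t\sum_p\nu_pe^{-ia_pt},\\
\widehat{\log\sigma^\eps}(-t)&=\widehat{\log F}(-t)+\frac{e^{-\eps t}-e^{-t}}t\sum_k\bar\nu_ke^{ia_kt}.
\end{align*}
Insert these in $\log E[\sigma^\eps]$. The terms containing $F$ tend to the logarithms of the factors of $\mathcal E$ that contain $F$. The coefficient of $\bar\nu_k\nu_p$ is, with $s=a_k-a_p$,
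\[
\int_0^\infty(e^{-\eps t}-e^{-t})^2e^{ist}\,\frac{dt}t=\log\frac{(1+\eps-is)^2}{(2\eps-is)(2-is)} .
\]
For $k=p$ this is $-\log(4\eps)+o(1)$. For $k\ne p$ it gives the remaining factors of $\mathcal E$.
\end{proof}

From now on $x$ is large, $N=\lfloor x\rfloor$, and $\eps$ is smaller than some $\eps_0(N)>0$. \emph{All implied constants are independent of $x$ and $\eps$.} At the end we shall let $\eps\to0$ with $x$ fixed.

\section{The Toeplitz model}\label{sec:toep}

In this section we fix one singularity and drop its index $k$. For $\eps\ge0$ put
\[
\phi_+=(1-e^{-\eps}z)^{-\nu},\qquad \phi_-=(1-e^{-\eps}/z)^{-\bar\nu},\qquad
\phi=\phi_+\phi_-,\qquad \omega=\phi_-/\phi_+ .
\]
Note that $\nu$, $\bar\nu$ and $2\gamma$ have real parts less than $1$. By dominated convergence, $\phi$ depends continuously on $\eps\ge0$ in $L^1$. We factor $T_N(\phi)$ at $\eps=0$, and then use the factorization to invert the operator of Proposition \ref{BO}(a).

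\subsection{Triangular factorization}

In this subsection $\eps=0$. The results here are known: the polynomials are Askey's \cite{As}, the factorization is that of Duduchava and Roch, and the determinant was deduced from it in \cite{BS85}. We include the short derivation.

\begin{lemma}\label{rodrigues}
For every $m\ge0$ there is a monic polynomial $\Phi_m$ of degree $m$ such that, for all $j\in\mathbb Z$,
\begin{equation}\label{moments}
[\phi\Phi_m]_j=(-1)^{m+j}\,
\frac{j(j-1)\cdots(j-m+1)\;\Gamma(1-\nu)\,\Gamma(m+1-2\gamma)}
{\Gamma(m+1-\nu)\,\Gamma(m+1-\nu-j)\,\Gamma(1-\bar\nu+j)} .
\end{equation}
\end{lemma}

\begin{proof}
Define $\Phi_m$ on the circle, away from $z=1$, by
\[
\phi\,\Phi_m=\frac{(-1)^m\Gamma(1-\nu)}{\Gamma(m+1-\nu)}\;z^m\frac{d^m}{dz^m}\big((1-z)^m\phi\big).
\]
There $\phi$ is a constant multiple of $z^{\bar\nu}(1-z)^{-2\gamma}$. Leibniz's rule shows that $\Phi_m$ is a polynomial of degree at most $m$, and Vandermonde's identity shows that its coefficient of $z^m$ is $1$.

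The derivatives of $(1-z)^m\phi$ of order less than $m$ vanish at $z=1$, and the $m$-th is integrable. Integrating by parts, we see that $z^m\,d^m/dz^m$ multiplies the $j$-th Fourier coefficient by $j(j-1)\cdots(j-m+1)$. It remains to use Cauchy's beta integral
\[
\big[(1-z)^s(1-1/z)^t\big]_j=\frac{(-1)^j\,\Gamma(1+s+t)}{\Gamma(1+s-j)\,\Gamma(1+t+j)},\qquad\Re(s+t)>-1,
\]
with $s=m-\nu$ and $t=-\bar\nu$.
\end{proof}

For $j\ge0$, formula \eqref{moments} reads $[\phi\Phi_m]_j=L_{jm}h_m$, where
\begin{equation}\label{Lh}
L_{jm}=\frac{d_j}{d_m}[\phi_+]_{j-m},\qquad
d_j=\frac{j!}{\Gamma(j+1-\bar\nu)},\qquad
h_m=\frac{m!\,\Gamma(m+1-2\gamma)}{\Gamma(m+1-\nu)\,\Gamma(m+1-\bar\nu)}\ne0 .
\end{equation}
The matrix $L$ is lower triangular with unit diagonal. Let $\bar L$ be the same matrix with $\nu$ and $\bar\nu$ interchanged.

\begin{cor}\label{LDU}
We have $z^j=\sum_{m\le j}\bar L_{jm}\Phi_m$. The norm of $T_N(\phi)^{-1}$ grows at most polynomially in $N$, and
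\begin{equation}\label{pure}
\det T_N(\phi)=\frac{G(1-\nu)\,G(1-\bar\nu)}{G(1-2\gamma)}\,N^{\nu\bar\nu}\big(1+O(N^{-1})\big).
\end{equation}
\end{cor}

\begin{proof}
Write $z^j=\sum_{m\le j}Y_{mj}\Phi_m$. Then $T_N(\phi)=L\operatorname{diag}(h_m)\,Y$, with all matrices truncated to size $N$. Transposing $T_N(\phi)$ interchanges $\nu$ and $\bar\nu$, so $Y=\bar L^{\mathsf T}$ by uniqueness of triangular factorizations. The inverse of $L$ has entries $(d_j/d_m)[1/\phi_+]_{j-m}$, which are polynomially bounded. The same holds for $\bar L$, and $h_m=1+O(1/m)$ by Stirling's formula. This bounds $T_N(\phi)^{-1}$. Finally,
\[
\det T_N(\phi)=\prod_{m<N}h_m=\frac{G(1-\nu)\,G(1-\bar\nu)}{G(1-2\gamma)}\cdot
\frac{G(N+1)\,G(N+1-2\gamma)}{G(N+1-\nu)\,G(N+1-\bar\nu)},
\]
and \eqref{pure} follows from Barnes' expansion
\[
\log\frac{G(N+1+s)}{G(N+1)}=s\big(N\log N-N+\tfrac12\log2\pi\big)+\tfrac12s^2\log N+O(N^{-1}).\qedhere
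\]
\end{proof}

\subsection{Entries of the inverse}

Now let $\eps>0$. Regard functions on the circle as multiplication operators on the space $\ell^2(\mathbb Z)$ of Fourier coefficients. Let $Q_<$, $P$, $Q_>$ be the projections on the indices that are negative, in $[0,N-1]$, and at least $N$, respectively. Put $Q=Q_<+Q_>$ and $\mathbb I=\mathbb Z\setminus[0,N-1]$. Every $\alpha\in\mathbb I$ equals $N+j$ or $-1-j$ for some $j\ge0$, which we denote by $j_\alpha$. The reflection $\alpha^*=N-1-\alpha$ interchanges the two halves of $\mathbb I$.

The operator
\[
H=Q_>\,\omega\,Q_<+Q_<\,\omega^{-1}Q_>\qquad\text{on }\ell^2(\mathbb I)
\]
is trace class, and its two blocks are $U_0$ and $V_0$. Proposition \ref{BO}(a) therefore gives
\begin{equation}\label{modeldet}
\det(I+H)=(1-e^{-2\eps})^{\nu\bar\nu}\det T_N(\phi).
\end{equation}

\begin{prop}\label{entries}
There is a positive integer $B$ with the following property. For every fixed $J$ and all $\eps<\eps_0(N)$, the inverse $X=(I+H)^{-1}$ exists and satisfies
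\begin{align}
X_{\alpha\beta}&=O\big(N^B(1+j_\alpha)^B(1+j_\beta)^B\big)&&\text{for all }\alpha,\beta\in\mathbb I,\label{crude}\\
(X-I)_{\alpha\beta}&=O(N^{\rho-1})&&\text{for }j_\alpha,j_\beta<J.\label{sharp}
\end{align}
\end{prop}

\begin{proof}
We begin with a variant of the calculation that underlies the proofs of Proposition \ref{BO} by Jacobi's identity \cite{BoW}. The operators $\Theta=\phi_+Q_>+\phi_-Q_<$ and $\Theta'=Q_>\phi_-+Q_<\phi_+$ act on $\ell^2(\mathbb I)$, and their inverses are obtained on replacing $\phi_\pm$ by $1/\phi_\pm$. Multiplying out gives
\[
\Theta'\,(Q\phi^{-1}Q)\,\Theta=I+H .
\]
For small $\eps$, the matrix $P\phi P=T_N(\phi)$ is invertible, and the norm of its inverse is at most twice the value at $\eps=0$. By the block inversion formula,
\begin{equation}\label{XS}
X=\Theta^{-1}S\,\Theta'^{-1},\qquad S=Q\phi Q-Q\phi P\,(P\phi P)^{-1}P\phi Q .
\end{equation}
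Since $\Theta$ and $\Theta'$ are triangular, $X_{\alpha\beta}$ is a finite sum that involves only the entries $S_{\alpha'\beta'}$ with $j_{\alpha'}\le j_\alpha$ and $j_{\beta'}\le j_\beta$. Uniformly in $\eps$, the coefficients of $\phi$ are bounded and those of $1/\phi_\pm$ grow at most polynomially. With Corollary \ref{LDU}, this proves \eqref{crude}.

For fixed $N$, each entry in \eqref{XS} is continuous at $\eps=0$. To prove \eqref{sharp}, it is therefore enough to take $\eps=0$ and show that
\begin{equation}\label{Sgoal}
S_{\alpha\beta}=(\Theta\Theta')_{\alpha\beta}+O(N^{\rho-1})\qquad(j_\alpha,j_\beta<J).
\end{equation}
The reflection of $\mathbb I$ interchanges $\nu$ and $\bar\nu$, so we may assume $\beta=N+l$. By definition, $S_{\alpha\beta}=[\phi p]_\alpha$, where $p$ is the unique polynomial with $\deg(p-z^{N+l})<N$ and $P(\phi p)=0$. By Corollary \ref{LDU},
\[
p=\sum_{s=0}^l\bar L_{N+l,N+s}\,\Phi_{N+s}.
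\]
For $0\le j,l,s<J$, Stirling's formula applied to \eqref{Lh} and \eqref{moments} gives
\begin{gather*}
\bar L_{N+l,N+s}=[\phi_-]_{s-l}+O(N^{-1}),\qquad
[\phi\Phi_{N+s}]_{N+j}=[\phi_+]_{j-s}+O(N^{-1}),\\
[\phi\Phi_{N+s}]_{-1-j}=O\Big(\Big|\frac{\Gamma(N+s+j+1)\,\Gamma(N+s+1-2\gamma)}{\Gamma(N+s+1-\nu)\,\Gamma(N+s+j+2-\nu)}\Big|\Big)=O(N^{-2\Re\delta-1}).
\end{gather*}
This proves \eqref{Sgoal}, because $(\Theta\Theta')_{N+j,N+l}=\sum_{s\ge0}[\phi_+]_{j-s}[\phi_-]_{s-l}$ and $(\Theta\Theta')_{-1-j,N+l}=0$.
\end{proof}

\begin{rem}\label{example}
The norm of $X$ need not stay bounded as $\eps\to0$. For $\nu=\bar\nu=-1$, the operator $H$ has rank two and eigenvalues $\pm e^{-(N+1)\eps}$. Nevertheless every entry of $X-I$ tends to $\pm1/(N+1)$.
\end{rem}

\section{Holomorphic perturbations of the model}\label{sec:pert}

We now take one model for each singularity. Thus $H=\bigoplus_kH_k$ and $X=\bigoplus_kX_k$, and the indices $\alpha,\beta$ run through $n$ copies of $\mathbb I$. We fix one $B$ that serves for all $k$, and put $J=2B+2$. We first write $\det(I+H)$ as a Fredholm determinant on a contour, and then perturb its kernel.

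\subsection{The contour and the measure}

Consider the upward oriented curve
\[
\Sigma=\big\{\,y=\min(r,\tfrac\eps2+|\theta|)+i\theta:\ |\theta|\le\pi\,\big\},
\]
and let $\Lambda$ be the wedge-shaped part on which $\Re y<r$. Let $\Omega$ be the disjoint union of $2n$ copies $\Sigma_{k,\pm}$ of $\Sigma$, and let $\chi$ be the indicator function of the wedges $\Lambda_{k,\pm}$. Define a complex measure on $\Omega$ by
\[
d\mu=\omega_k(e^{\pm y})^{\pm1}\,e^{-(N+1)y}\,\frac{dy}{2\pi i}\qquad\text{on }\Sigma_{k,\pm}.
\]
On $\Sigma$ the quantities $\Re y$, $|y|$ and $|y\pm\eps|$ are comparable. Hence $|\omega_k(e^{\pm y})|$ is comparable to $|y|^{-2\Re\delta_k}$, and
\begin{equation}\label{mubound}
|d\mu|=O\big(|y|^{-\rho}e^{-N\Re y}\big)\,|dy| .
\end{equation}

For $\alpha$ in the $k$-th copy of $\mathbb I$, let $\zeta_\alpha$ be the function on $\Omega$ that equals $e^{-j_\alpha y}$ on one curve and vanishes on the others. This curve is $\Sigma_{k,+}$ if $\alpha<0$, and $\Sigma_{k,-}$ if $\alpha\ge N$. Deforming the unit circle into $z=e^{\pm y}$, $y\in\Sigma$, in the integrals for the coefficients of $\omega_k^{\pm1}$, we get
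\begin{equation}\label{Hint}
H_{\alpha\beta}=\int_\Omega\zeta_{\alpha^*}\zeta_\beta\,d\mu .
\end{equation}

For a kernel $K$ on $\Omega\times\Omega$, let $K\mu$ be the operator $f\mapsto\int K(\cdot,y')f(y')\,d\mu(y')$ on $L^2(|\mu|)$. By \eqref{swap},
\begin{equation}\label{gram}
\det\Big(I+\Big(\sum_mf_m\otimes g_m\Big)\mu\Big)=\det\Big(I+\Big[\int g_mf_{m'}\,d\mu\Big]_{m,m'}\Big)
\end{equation}
whenever the supremum norms of the $f_m$ and $g_m$ are summable. In particular $\det(I+H)=\det(I+K_0\mu)$, where
\[
K_0=\sum_\alpha\zeta_\alpha\otimes\zeta_{\alpha^*}.
\]
This kernel equals $1/(1-e^{-y-y'})$ on $\Sigma_{k,\pm}\times\Sigma_{k,\mp}$ and vanishes elsewhere.

\subsection{Stability of the determinant}

\begin{definition}
A measurable function $f$ on $\Omega$ is \emph{tame} if $|f|\le1$ and, on each copy of $\Sigma$, it agrees for $|y|<r/4$ with a function that is holomorphic and bounded by $1$ in that disc.
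\end{definition}

\begin{prop}\label{stable}
Let $A=\sum_mc_m\,f_m\otimes g_m$, where $f_m,g_m$ are tame and $\sum_m|c_m|^{1/2}=O(1)$. Then
\[
\det\big(I+(K_0+A)\mu\big)=\det(I+H)\,\big(1+O(N^{\rho-1})\big).
\]
\end{prop}

\begin{proof}
For a bounded function $f$ on $\Omega$, let $f^\flat$ be the column with entries $\int\zeta_{\alpha^*}f\,d\mu$, and let $f^\sharp$ be the row with entries $\int f\zeta_\beta\,d\mu$. Apply \eqref{gram} to $K_0+A$, splitting each $c_m$ equally between the two factors, and take the Schur complement of the block $I+H$. The result is $\det(I+H)\det(I+Z)$, where
\[
Z_{mm'}=c_m^{1/2}c_{m'}^{1/2}M(g_m,f_{m'}),\qquad
M(g,f)=\int gf\,d\mu-g^\sharp Xf^\flat .
\]
Since $|\det(I+Z)-1|\le\exp\big(\sum|Z_{mm'}|\big)-1$, it is enough to show that $M(g,f)=O(N^{\rho-1})$ for tame $f$ and $g$.

Expand a tame function, on each curve, in powers of the local coordinate $1-e^{-y}$ up to order $J-1$. This writes it as a combination of the $\zeta_\alpha$ with $j_\alpha<J$, with bounded coefficients, plus a remainder that is $O(|y|^J)$ on all of $\Omega$. As $M$ is bilinear, we may treat these pieces separately.

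By \eqref{Hint}, $\zeta_\beta^\flat$ is a column of $H$ and $\zeta_{\alpha^*}^\sharp$ is a row of $H$. Using $XH=HX=I-X$, we find
\begin{equation}\label{Mformulas}
M(\zeta_{\alpha^*},\zeta_\beta)=(I-X)_{\alpha\beta},\qquad
M(\zeta_{\alpha^*},f)=(Xf^\flat)_\alpha,\qquad
M(g,\zeta_\beta)=(g^\sharp X)_\beta .
\end{equation}
For $j_\alpha,j_\beta<J$, the first expression is $O(N^{\rho-1})$ by \eqref{sharp}.

Now let $f$ and $g$ be $O(|y|^J)$. By \eqref{mubound} and $\rho<1$, we have $\int gf\,d\mu=O(N^{-J})$, and both $f^\flat_\beta$ and $g^\sharp_\beta$ are $O((N+j_\beta)^{-J})$. Hence
\[
\sum_\beta(1+j_\beta)^B\big(|f^\flat_\beta|+|g^\sharp_\beta|\big)=O(N^{B+1-J})=O(N^{-B-1}).
\]
By \eqref{crude}, the last two expressions in \eqref{Mformulas} are $O(N^{-1})$ for $j_\alpha,j_\beta<J$, and so is $M(g,f)$.
\end{proof}

\section{Asymptotics of the Wiener--Hopf determinant}\label{sec:asym}

It remains to recognize the Wiener--Hopf determinant as one of the perturbations just considered.

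\subsection{Comparison with the model}

\begin{prop}\label{compare}
Let $U,V$ be the operators of Proposition \ref{BO}\textup{(b)} for the symbol $\sigma^\eps$. Then
\[
\det(I-UV)=\det(I+H)\,\big(1+O(x^{\rho-1})\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: deformation of the contours.} By \eqref{factors}, the function $b=\sigma^\eps_-/\sigma^\eps_+$ is holomorphic and non-vanishing in $|\Im\xi|\le3r$, off the cuts $a_k\pm i[\eps,1]$. Define $q_k$ by
\[
q_k(y)^2=\frac{b(a_k-iy)}{\omega_k(e^y)}\,e^{(N+1-x)y-ia_kx}.
\]
In the disc $|y|\le3r$, the numerator and the denominator have the same singular factor $(\eps-y)^{\nu_k}(\eps+y)^{-\bar\nu_k}$, which cancels. So $q_k$ can be chosen holomorphic in this disc, with $q_k^{\pm1}=O(1)$.

In the Fourier integral for $u$, move the contour down to the line $\Im\xi=-r$, indented by the wedges $\xi=a_k-iy$, $y\in\Lambda$. For $v$, move it up to $\Im\xi=r$, with the wedges $\xi=a_k+iy$. The term $-1$ of the integrands is entire, and we move it to the straight lines. For $t>0$ this gives
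\begin{align*}
u(x+t)&=\sum_k\int_{\Lambda_{k,+}}q_k(y)^2\,e^{-t(y+ia_k)}\,d\mu+u_1(x+t),\\
v(x+t)&=\sum_k\int_{\Lambda_{k,-}}q_k(-y)^{-2}\,e^{-t(y-ia_k)}\,d\mu+v_1(x+t).
\end{align*}
Here $u_1$ and $v_1$ are Fourier integrals along $\Im\xi=\mp r$ of functions that equal $-1$ across the openings of the wedges and $b^{\pm1}-1$ elsewhere. These functions are bounded in $L^2$, so $e^{rt}u_1(t)$ and $e^{rt}v_1(t)$ are bounded in $L^2$ as well.

\emph{Step 2: a determinant on $\Omega$.} On $L^2(0,\infty)\oplus L^2(0,\infty)$ use the bilinear form $\langle f,g\rangle=\int_0^\infty(f_1g_2+f_2g_1)\,dt$. Define the vectors
\[
\Psi(y)=\big(q_k(y)e^{-t(y+ia_k)},\,0\big)\ \text{ on }\Lambda_{k,+},\qquad
\Psi(y)=\big(0,\,q_k(-y)^{-1}e^{-t(y-ia_k)}\big)\ \text{ on }\Lambda_{k,-}.
\]
Step 1 says that
\[
\begin{pmatrix}0&U\\V&0\end{pmatrix}=\mathcal N+\mathcal R,\qquad
\mathcal N=\int\chi\,\Psi\,\langle\Psi,\cdot\rangle\,d\mu,
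\]
where the blocks of $\mathcal R$ have kernels $u_1(x+s+t)$ and $v_1(x+s+t)$. The operator $\mathcal N$ is trace class, with trace zero.

Let $w$ be multiplication by $e^{-3rt/4}$. Then $\mathcal R=w\mathcal R'w$, where the squared Hilbert--Schmidt norm of $\mathcal R'$ is
\[
\int_0^\infty te^{3rt/2}\big(|u_1(x+t)|^2+|v_1(x+t)|^2\big)\,dt=O(e^{-2rx}).
\]
Hence $\dett(I+\mathcal R)=1+O(e^{-rx})$. Moreover $(I+\mathcal R)^{-1}=I-w\mathcal R''w$, where $\mathcal R''=\mathcal R'(I+w^2\mathcal R')^{-1}$ has norm $O(e^{-rx})$. By \eqref{swap} and \eqref{split},
\begin{equation}\label{reduced}
\det(I-UV)=\big(1+O(e^{-rx})\big)\det\big(I+(\chi\otimes\chi)K\mu\big),
\end{equation}
with
\begin{equation}\label{K}
K(y,y')=\langle\Psi(y),\Psi(y')\rangle-\langle w\Psi(y),\mathcal R''w\Psi(y')\rangle .
\end{equation}

\emph{Step 3: the difference $K-K_0$ is holomorphic.} Let $\Delta$ be the disc $|y-r|\le3r/2$. We claim that, on each pair of wedges, $K-K_0$ extends to a holomorphic function on $\Delta\times\Delta$ that is $O(1)$ there.

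The second term in \eqref{K} is holomorphic and $O(e^{-rx})$, since $\Re y\ge-r/2$ in $\Delta$. The first term is symmetric and, like $K_0$, vanishes on wedges of equal sign. On $\Lambda_{k,+}\times\Lambda_{p,-}$ it equals
\[
\frac{q_k(y)/q_p(-y')}{y+y'+i(a_k-a_p)} .
\]
If $k\ne p$, the denominator has modulus at least $r$ on $\Delta\times\Delta$, and $K_0=0$. If $k=p$, subtracting $K_0$ leaves
\[
\frac1{q_k(-y')}\cdot\frac{q_k(y)-q_k(-y')}{y+y'}+\Big(\frac1{y+y'}-\frac1{1-e^{-y-y'}}\Big).
\]
Both terms are holomorphic and bounded, which proves the claim.

\emph{Step 4: expansion in tame functions.} We have $(\chi\otimes\chi)K=K_0+A$, where
\[
A=(\chi\otimes\chi)(K-K_0)-\sum_\alpha\Big((1-\chi)\zeta_\alpha\otimes\zeta_{\alpha^*}+\chi\zeta_\alpha\otimes(1-\chi)\zeta_{\alpha^*}\Big).
\]
On each pair of wedges, expand $K-K_0$ in the monomials $\tau(y)^j\tau(y')^l$, where $\tau(y)=4(y-r)/(5r)$. By Step 3 and Cauchy's estimates, the coefficients are $O((5/6)^{j+l})$. Since $|\tau|\le1$ both on $\Lambda$ and in the disc $|y|<r/4$, the function equal to $\tau^j$ on one wedge and to zero elsewhere is tame.

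In the sum over $\alpha$, the functions $e^{rj_\alpha}(1-\chi)\zeta_\alpha$, $e^{-rj_\alpha/4}\zeta_\alpha$ and $e^{-rj_\alpha/4}\chi\zeta_\alpha$ are tame. Each term is thus $e^{-3rj_\alpha/4}$ times a tensor product of tame functions. So Proposition \ref{stable} applies to $A$, and \eqref{reduced} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $\phi_k^\eps$ for the model symbol of the $k$-th singularity. Proposition \ref{BO}(b), Proposition \ref{compare} and \eqref{modeldet} give
\[
\dett W_x(\sigma^\eps)=G_2^x[\sigma^\eps]\,E[\sigma^\eps]
\prod_{k=1}^n\Big\{(1-e^{-2\eps})^{\nu_k\bar\nu_k}\det T_N(\phi_k^\eps)\Big\}\,\big(1+O(x^{\rho-1})\big),
\]
uniformly for $\eps<\eps_0(N)$. Let $\eps\to0$ with $x$ fixed. By Lemma \ref{limit},
\[
\dett W_x(\sigma)=G_2^x[\sigma]\;\mathcal E\prod_{k=1}^n\Big\{2^{-\nu_k\bar\nu_k}\det T_N(\phi_k^0)\Big\}\,\big(1+O(x^{\rho-1})\big).
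\]
Now insert \eqref{pure}, and use $N=x+O(1)$, $\nu_k=\gamma_k-\delta_k$ and $\bar\nu_k=\gamma_k+\delta_k$. This is the formula of the theorem. \qed

\section{Conclusion}

Once the singular powers of $\eps$ have cancelled, the formula separates into two parts. The constant $\mathcal E$ comes from the Kac--Akhiezer constant of the regularized symbol, while the powers of $x$ and the Barnes functions come from the pure Toeplitz determinants. The remaining factor is the determinant $\det(I+Z)$ of Proposition \ref{stable}, up to an exponentially small correction.

The condition $\Re\gamma_k<1/4$ was needed only to have $\sigma-1\in L^2$ and to prove Lemma \ref{limit}. Elsewhere $\Re\gamma_k<1/2$ is enough, and no lower bound on $\Re\gamma_k$ enters. The condition $|\Re\delta_k|<1/2$ is what makes $Z$ small. The boundary case $|\Re\delta_k|=1/2$, which also lies outside the theorem of \cite{Ko}, is not treated here.

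\end{document}
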